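\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}[1]{\mathbf{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[Ordered sequences and path sequences]{A short proof of the identities between ordered sequences and path sequences in the right-quantum algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka, extending his work with Pak, showed that in the right-quantum algebra the ordered sequences and the path sequences of a given type have the same sum, and that a signed companion holds for back-ordered and back-path sequences. His proof follows a variant of Foata's first fundamental transformation through a chain of adjacent switches. This paper proves both identities in full generality by one induction on the number of steps. If the row sums of a matrix commute, the two sides are expansions of the same product of row sums, so the transformation is not needed.
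\end{abstract}

\maketitle

\section{Introduction}

Many identities of linear algebra can be read as statements about words. A matrix entry $a_{ij}$ is a step from $i$ to $j$, and the two sides of the identity list the same collections of steps in different orders. If the entries commute, the order is irrelevant. If they satisfy only a few commutation relations, the reordering becomes the main difficulty, and it is usually carried out by an explicit rearrangement of words. The model for such arguments is Foata's first fundamental transformation \cite{foata}.

\medskip

Right-quantum matrices go back to Manin \cite{manin}, and their linear algebra is surveyed in \cite{cfr}. Garoufalidis, L\^e and Zeilberger \cite{glz} extended the MacMahon master theorem to these matrices, and other proofs were given by Foata and Han \cite{fh1,fh2}, by Hai and Lorenz \cite{hl}, and by Konvalinka and Pak \cite{kp}. Konvalinka \cite{kon} generalized the rearrangement used in \cite{kp} to a pair of identities, one unsigned and one signed. He derived from them the matrix inverse formula, the Jacobi ratio theorem and an extension of the master theorem. More recently, sums of cycles written in a prescribed order have appeared in the work of Pak and Soskin \cite{ps} on computing quantum determinants. Han \cite{han} obtained a cycle formula for principal minors, essentially the balanced case of the signed identity, from a path expansion proved by determinant calculus.

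\medskip

The subject of this paper is Konvalinka's pair of identities (Theorem \ref{main}). The argument of \cite{kp,kon} is the only earlier proof of the whole theorem that we know. It constructs a bijection, factors it into switches of adjacent steps, describes the intermediate sequences, grades them by a rank, and pairs up the sequences of each rank so that the relations can be applied. The process is then repeated with signs. The proof in Section \ref{proof} uses none of this, and consists of:
\begin{itemize}
 \item a restatement of the definition of a path sequence as a rule for the next starting height (Lemma \ref{rule});
 \item an induction showing that the sequences obeying this rule add up to a product of row sums, whenever the row sums commute (Lemma \ref{key});
 \item two choices of a matrix with commuting row sums, one for each identity.
\end{itemize}

\medskip

The description of the right-quantum relations by commuting linear forms, or by anticommuting Grassmann forms, is due to Manin \cite{manin}; see also \cite[\S 3.2]{cfr} and \cite{css}. Commuting row sums are used in \cite{fh1,han}, and ordered sequences are read off from a product of linear forms in \cite{kp}. Our way of absorbing signs into auxiliary variables is in the spirit of the `$1=q$' principle of \cite{fh2}. What we add is the observation that path sequences come from the \emph{same} product, when each term of the expansion is allowed to decide which factor is expanded next.

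\section{Notation and the main theorem} \label{notation}

Let $A=(a_{ij})_{m\times m}$ be a matrix over an associative ring $R$ with unit. All our sums are finite, so this covers the setting of \cite{kon}, where the $a_{ij}$ are non-commuting variables subject to relations.

\medskip

A \emph{step} is a pair $(i,j)$ with $1\le i,j\le m$; it has \emph{starting height} $i$ and \emph{ending height} $j$. For a sequence of steps
$$\alpha=(i_1,j_1)(i_2,j_2)\cdots(i_n,j_n),$$
put $a_\alpha=a_{i_1j_1}a_{i_2j_2}\cdots a_{i_nj_n}$, and define $b_\alpha$ and $c_\alpha$ in the same way for matrices $(b_{ij})$ and $(c_{ij})$. The empty product is $1$. The sequence has \emph{type} $(\s p;\s r)$ if each $k$ occurs $p_k$ times as a starting height and $r_k$ times as an ending height. It is a \emph{lattice path} if $i_{t+1}=j_t$ for $1\le t<n$. We write $\s e_i$ for the $i$-th unit vector and $\s y^{\s p}$ for $y_1^{p_1}\cdots y_m^{p_m}$.

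\medskip

Let $\pi,\sigma\in S_m$. The sequence $\alpha$ is \emph{ordered with respect to $\pi$} if
$$\pi^{-1}(i_1)\le\pi^{-1}(i_2)\le\dots\le\pi^{-1}(i_n).$$
It is a \emph{path sequence with respect to $\sigma$} if it can be cut into non-empty lattice paths so that every piece, occupying positions $k,\dots,l$, satisfies
\begin{enumerate}
 \item[(a)] $\sigma^{-1}(i_k)\le\sigma^{-1}(i_t)$ for all $t\ge k$, and
 \item[(b)] $i_t\ne j_l$ for all $t>l$.
\end{enumerate}
The sets of such sequences of type $(\s p;\s r)$ are denoted by $\s O^\pi(\s p;\s r)$ and $\s P^\sigma(\s p;\s r)$.

\medskip

The \emph{mirror image} of $\alpha$ is $\alpha^*=(j_n,i_n)\cdots(j_1,i_1)$, which has type $(\s r;\s p)$. Call $\alpha$ \emph{back-ordered} if $\alpha^*$ is ordered, and a \emph{back-path sequence} if $\alpha^*$ is a path sequence. Written out, the first condition is $\pi^{-1}(j_1)\ge\dots\ge\pi^{-1}(j_n)$. The second asks for a cutting into lattice paths in which every piece, occupying positions $k,\dots,l$, satisfies $\sigma^{-1}(j_l)\le\sigma^{-1}(j_t)$ for $t\le l$, and $j_t\ne i_k$ for $t<k$.\footnote{In the arXiv version of \cite{kon}, the subscripts in the first of these two conditions are misprinted: $j_{k_s}$ and $t\le k_j$ should read $j_{l_s}$ and $t\le l_s$. The corrected condition is the one used there in the applications.} The corresponding sets are $\overline{\s O}^\pi(\s p;\s r)$ and $\overline{\s P}^\sigma(\s p;\s r)$. An asterisk in place of $\s p$ or $\s r$ means the union over all values of that vector.

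\medskip

For a word $w=w_1\cdots w_n$, let $\inv w$ count the pairs $s<t$ with $w_s>w_t$, and put $\inv\alpha=\inv(j_1\cdots j_n)-\inv(i_1\cdots i_n)$. The four sums to be compared are
\begin{align*}
 O^\pi(\s p;\s r)&=\sum_{\alpha\in\s O^\pi(\s p;\s r)}a_\alpha, &
 \overline O^\pi(\s p;\s r)&=\sum_{\alpha\in\overline{\s O}^\pi(\s p;\s r)}(-1)^{\inv\alpha}a_\alpha,\\
 P^\sigma(\s p;\s r)&=\sum_{\alpha\in\s P^\sigma(\s p;\s r)}a_\alpha, &
 \overline P^\sigma(\s p;\s r)&=\sum_{\alpha\in\overline{\s P}^\sigma(\s p;\s r)}(-1)^{\inv\alpha}a_\alpha.
\end{align*}

\begin{exm}
 Let $m=2$. For $\s p=(2,1)$ and $\s r=(1,2)$,
 \begin{align*}
  O^{\id}(\s p;\s r)&=a_{11}a_{12}a_{22}+a_{12}a_{11}a_{22}+a_{12}a_{12}a_{21},\\
  P^{\id}(\s p;\s r)&=a_{11}a_{12}a_{22}+a_{12}a_{22}a_{11}+a_{12}a_{21}a_{12}.
 \end{align*}
 For $\s p=\s r=(1,1)$,
 $$\overline O^{21}(\s p;\s r)=a_{11}a_{22}-a_{21}a_{12},\qquad \overline P^{\id}(\s p;\s r)=a_{22}a_{11}-a_{12}a_{21}.$$
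\end{exm}

The matrix $A$ is \emph{right-quantum} if, for all $i,j,k,l$,
\begin{align}
 a_{jk}a_{ik}&=a_{ik}a_{jk}, \label{col}\\
 a_{ik}a_{jl}-a_{jk}a_{il}&=a_{jl}a_{ik}-a_{il}a_{jk}\qquad(k\ne l). \label{cross}
\end{align}
The following is \cite[Theorem 2.3]{kon}, in the numbering of the arXiv version.

\begin{thm}[Konvalinka] \label{main}
 Let $\s p,\s r$ be non-negative integer vectors with $\sum p_i=\sum r_i$, and let $\pi,\sigma\in S_m$.
 \begin{enumerate}
  \item If $A$ satisfies \eqref{col} and \eqref{cross}, then
  \begin{equation} \label{unsigned}
   O^\pi(\s p;\s r)=P^\sigma(\s p;\s r).
  \end{equation}
  \item If $A$ satisfies \eqref{cross} and $p_i\le1$ for all $i$, then
  \begin{equation} \label{signed}
   \overline O^\pi(\s p;\s r)=\overline P^\sigma(\s p;\s r).
  \end{equation}
 \end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{main}} \label{proof}

A path sequence continues from its current height as long as a step from that height remains, and otherwise it restarts at the first height that remains. To state this precisely, fix $\sigma$, choose an initial height $j_0$, and consider the following rule for $t=1,\dots,n$:
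\begin{equation} \label{next}
 \begin{gathered}
  \text{$i_t$ is the first entry of the list $j_{t-1},\sigma(1),\dots,\sigma(m)$}\\
  \text{that occurs among $i_t,\dots,i_n$.}
 \end{gathered}
\end{equation}

\begin{lemma} \label{rule}
 The path sequences with respect to $\sigma$ are the sequences that obey \eqref{next} with $j_0=\sigma(1)$.
\end{lemma}

\begin{proof}
 In both definitions the cuts fall exactly before the positions $t\ge2$ with $i_t\ne j_{t-1}$: a path sequence must be cut there, and (b) forbids any other cut. At a position $t\ge2$ with $i_t=j_{t-1}$, rule \eqref{next} holds automatically. At a cut, it says that $j_{t-1}$ does not occur among $i_t,\dots,i_n$ and that $i_t$ is the first of $\sigma(1),\dots,\sigma(m)$ that does. These are (b) for the piece on the left and (a) for the piece on the right. At $t=1$, it is (a) for the first piece. Condition (b) for the last piece is empty.
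\end{proof}

\begin{lemma} \label{key}
 Let $(b_{ij})_{m\times m}$ be a matrix over any ring with unit, and suppose that its row sums $y_i=b_{i1}+\dots+b_{im}$ commute with each other. Then, for all $\s p$, $\pi$ and $\sigma$,
 $$\sum_{\alpha\in\s O^\pi(\s p;*)}b_\alpha\;=\;\s y^{\s p}\;=\sum_{\alpha\in\s P^\sigma(\s p;*)}b_\alpha.$$
\end{lemma}

\begin{proof}
 The left-hand sum is the expansion of $y_{\pi(1)}^{p_{\pi(1)}}\cdots y_{\pi(m)}^{p_{\pi(m)}}=\s y^{\s p}$.

 Let $W_h(\s p)$ be the sum of $b_\alpha$ over the sequences of type $(\s p;*)$ that obey \eqref{next} with $j_0=h$. By Lemma \ref{rule}, it is enough to show that $W_h(\s p)=\s y^{\s p}$ for all $h$. We use induction on $\sum p_i$; for $\s p=\s 0$ both sides are $1$.

 For $\s p\ne\s 0$, let $i$ be the first entry of $h,\sigma(1),\dots,\sigma(m)$ with $p_i>0$. The rule says that the first step is $(i,j)$, with $j$ arbitrary, and that the remaining steps obey \eqref{next} with initial height $j$. Hence
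 $$W_h(\s p)=\sum_{j=1}^m b_{ij}\,W_j(\s p-\s e_i)=\sum_{j=1}^m b_{ij}\,\s y^{\s p-\s e_i}=y_i\,\s y^{\s p-\s e_i}=\s y^{\s p}.\qedhere$$
\end{proof}

\begin{exm}
 For $m=2$, $\sigma=\id$ and $\s p=(2,1)$, the first step starts at height $1$, and its ending height decides the order of the two remaining factors:
 $$W_1(\s p)=b_{11}\,y_1y_2+b_{12}\,y_2y_1=y_1^2y_2.$$
\end{exm}

\begin{proof}[Proof of Theorem \ref{main}]
 (1) Adjoin central variables $x_1,\dots,x_m$ to $R$ and put $b_{ij}=a_{ij}x_j$. The row sums commute, since by \eqref{col} and \eqref{cross}
 \begin{align*}
  y_iy_j-y_jy_i={}&\sum_k(a_{ik}a_{jk}-a_{jk}a_{ik})\,x_k^2\\
  &+\sum_{k<l}(a_{ik}a_{jl}-a_{jk}a_{il}-a_{jl}a_{ik}+a_{il}a_{jk})\,x_kx_l=0.
 \end{align*}
 A sequence of type $(\s p;\s r)$ has $b_\alpha=a_\alpha\s x^{\s r}$. Taking the coefficient of $\s x^{\s r}$ in Lemma \ref{key} gives \eqref{unsigned}.

 \medskip

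 (2) Adjoin instead two families of variables $\xi_1,\dots,\xi_m$ and $\theta_1,\dots,\theta_m$. Each family commutes with $R$ and with the other family, and
 $$\xi_i^2=0,\qquad \xi_i\xi_j=-\xi_j\xi_i,\qquad \theta_i\theta_j=-\theta_j\theta_i\qquad(i\ne j).$$
 No relation is imposed on $\theta_i^2$. The resulting ring is the tensor product over $\Z$ of $R$, an exterior algebra and a skew polynomial ring. It is therefore a free $R$-module on the monomials $\boldsymbol\xi^{\s p}\boldsymbol\theta^{\s r}$ with all $p_i\le1$ and $\s r$ arbitrary.

 Put $c_{ij}=a_{ij}\xi_i\theta_j$. The column sums $z_k=c_{1k}+\dots+c_{mk}$ commute, since for $k\ne l$ relation \eqref{cross} gives
 \begin{align*}
  z_kz_l&=\sum_{i<j}(a_{ik}a_{jl}-a_{jk}a_{il})\,\xi_i\xi_j\theta_k\theta_l\\
  &=\sum_{i<j}(a_{jl}a_{ik}-a_{il}a_{jk})\,\xi_i\xi_j\theta_k\theta_l=z_lz_k.
 \end{align*}
 So Lemma \ref{key} applies to the transpose $b_{ji}=c_{ij}$, viewed over the opposite ring, with $\s r$ in place of $\s p$. The product $b_{\alpha^*}$ in the opposite ring is the product $c_\alpha$ in the original one, and the lemma reads
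 $$\sum_{\alpha\in\overline{\s O}^\pi(*;\s r)}c_\alpha=\sum_{\alpha\in\overline{\s P}^\sigma(*;\s r)}c_\alpha.$$
 Sorting the $\xi$'s and the $\theta$'s costs one sign for each inversion, so a sequence of type $(\s p;\s r)$ has $c_\alpha=(-1)^{\inv\alpha}a_\alpha\,\boldsymbol\xi^{\s p}\boldsymbol\theta^{\s r}$, which is $0$ if some $p_i\geq2$. When all $p_i\le1$, taking the coefficient of $\boldsymbol\xi^{\s p}\boldsymbol\theta^{\s r}$ gives \eqref{signed}.
\end{proof}

\section{Final remarks}

The induction in Lemma \ref{key} does not depend on the particular rule \eqref{next}. Fix $\s p$, and let the starting height $i$ of each step be any function of the preceding steps, provided that $i$ has so far been used fewer than $p_i$ times. Fixing the first step $(i,j)$ leaves a rule of the same kind for $\s p-\s e_i$, so the sequences obeying the rule again add up to $\s y^{\s p}$. Thus \eqref{unsigned} holds with the path sequences replaced by the sequences of type $(\s p;\s r)$ that obey any such rule, and \eqref{signed} has the mirror-image extension. For example, $\sigma$ may be changed after each path, in a way that depends on the paths already drawn. For commuting weights, this kind of independence of the order of exploration is familiar from the stack models of Diaconis and Fulton \cite{df} and of Wilson \cite{wilson}.

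\medskip

The relations in part (1) cannot be weakened. If \eqref{unsigned} holds for all $\pi$, then $O^\pi(\s e_i+\s e_j;\s r)$ does not depend on $\pi$. For $\s r=2\s e_k$ this is \eqref{col}, and for $\s r=\s e_k+\s e_l$ it is \eqref{cross}.

\medskip

Our proof compares only the sums. The bijection of \cite{kp,kon} remains the way to match individual terms, which is possible when entries in different rows commute.

\end{document}
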